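\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[$L^p$-rates in the Ingham--Karamata theorem]{A characterisation of $L^p$-rates in the Ingham--Karamata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 40E05; Secondary 44A10, 47D06}
\keywords{Tauberian theorem, Laplace transform, rates of decay, harmonic measure}

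\begin{abstract}
Suppose that the Laplace transform of $f\in L^p(\R_+,X)$ extends to the region $\Re z>-1/M(|\Im z|)$ and is bounded there by $K(|\Im z|)$. We find all increasing weights $w$ for which this forces $w(t)\big(\widehat f(0)-\int_0^tf\big)$ to lie in $L^p$, for every Banach space $X$. The criterion is an explicit integral condition. It holds for $1\le p\le\infty$ and for arbitrary continuous increasing functions $M$ and $K$. For $p=\infty$ it gives the exact order of the remainder, already for scalar functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a bounded function on $\R_+=[0,\infty)$ with values in a complex Banach space $X$, and suppose that its Laplace transform $\widehat f$ continues analytically across the imaginary axis. The tauberian theorem of Ingham \cite{In} and Karamata \cite{Ka} says that the remainder
\[
g_f(t):=\widehat f(0)-\int_0^tf(\tau)\,d\tau
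\]
tends to zero; see \cite[Chapter III]{Ko}. Quantitative versions of this fact underlie much recent work on the decay of operator semigroups and of the energy of waves, which is surveyed in \cite{CST}.

To describe these versions, fix continuous increasing functions $M:\R_+\to[2,\infty)$ and $K:\R_+\to[1,\infty)$ with $K(0)=1$. ``Increasing'' is always meant in the weak sense, and the normalisations can be achieved by rescaling time and dividing $K$ by a constant. Put
\[
\Omega_M=\{z\in\C:\Re z>-1/M(|\Im z|)\}.
\]
For $1\le p\le\infty$, let $\F^p(X)$ be the Banach space of those $f\in L^p(\R_+,X)$ for which $\widehat f$ extends analytically to $\Omega_M$ and
\[
\|f\|_{\F}:=\|f\|_p+[f]_K<\infty,\qquad [f]_K:=\sup_{z\in\Omega_M}\frac{\|\widehat f(z)\|}{K(|\Im z|)}.
\]
A \emph{weight} is an increasing function $w:\R_+\to[1,\infty)$. We call $w$ \emph{admissible for $(p,X)$} if $wg_f\in L^p(\R_+,X)$ for every $f\in\F^p(X)$. In the language of \cite{BBT}, $1/w$ is then an $L^p$-rate of decay for all these remainders.

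The following theorem of Batty, Borichev and Tomilov \cite[Theorem 4.1]{BBT} extends the result of Batty and Duyckaerts \cite{BD} for $p=\infty$ and $K\asymp M$.

\begin{theorem}\label{bbt}
Let $K(s)\asymp(1+s)^\alpha M(s)^\beta$, where $\alpha,\beta\ge0$, and let $M_{\log}(s)=M(s)[\log(1+M(s))+\log(1+s)]$. There exists $k>0$ such that $M_{\log}^{-1}(kt)$ is admissible for $(p,X)$, for every $X$.
\end{theorem}

For polynomial and logarithmic $M$, this was shown in \cite{BT,BBT} to be sharp up to the value of $k$. Later work is expressed in terms of
\[
M_K(s)=M(s)\log(sK(s)),\qquad M_{K,\log}(s)=M(s)\log(sK(s)\log s).
\]
Stahn \cite{St1,St2} allowed general $K$ subject to $K(s)=O(\exp\exp((sM(s))^{1-\e}))$ for some $\e>0$. He obtained the weight $M_K^{-1}(kt)$, with some $k>0$, for $p>1$ and $K(s)\ge\max(s,M(s))$, and the weight $M_{K,\log}^{-1}(t)$ for $p=\infty$. Optimality for $p=\infty$ was studied in \cite{St2} and by Debruyne and Seifert \cite{DS1,DS2}. The strongest result known to us for $p=\infty$ is due to Debruyne \cite[Theorem 1.3]{De}. He also treats one-sided tauberian conditions, which we do not consider. In our setting his theorem contains the following.

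\begin{theorem}\label{deb}
Let $p=\infty$ and $X=\C$. The weight $M_{K,\log}^{-1}(kt)$ is admissible for every $k<1$, and also for $k=1$ if $M_{K,\log}$ satisfies a regularity condition. If
\begin{equation}\label{dexp}
\log K(s)\le e^{AsM(s)}\quad\text{for some $A\ge1$ and all large $s$},
\end{equation}
then every admissible weight is $O(M_K^{-1}(t))$.
\end{theorem}

The two bounds are made to meet in \cite{De} under further assumptions on $M$ or $K$. In general they leave a gap, and without \eqref{dexp} the second bound is missing. For finite $p$ the weights $M_K^{-1}(kt)$ involve an unspecified constant, although for slowly growing $M$ and $K$ this constant determines their order of magnitude.

In this paper we find all admissible weights, with no further hypothesis on $M$ or $K$. Define
\begin{equation}\label{Theta}
\Theta_t(s)=K(s)\exp\Big(-\frac t{M(s)}-te^{-sM(s)}\Big),\qquad
\Phi_t(R)=\int_1^R\Theta_t(s)\,\frac{ds}s,
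\end{equation}
with $\Phi_t(R)=0$ for $R\le1$.

\begin{theorem}\label{main}
Let $1\le p\le\infty$. For a weight $w$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $w$ is admissible for $(p,X)$, for every Banach space $X$;
\item $w$ is admissible for $(p,c_0)$;
\item there exists $c>0$ such that
\begin{equation}\label{crit}
t\mapsto w(t)\,\Phi_t(cw(t))\quad\text{belongs to }L^p(\R_+).
\end{equation}
\end{enumerate}
\end{theorem}

For $p=\infty$ there is a largest admissible weight, up to constants, and it does not depend on $X$.

\begin{theorem}\label{infty}
Let $p=\infty$ and $X\ne\{0\}$, and let $W(t)$ be the unique solution $R$ of $R\Phi_t(R)=1$. There is an absolute constant $C$ such that, for all large $t$,
\[
\frac1{CW(t)}\le\sup\{\|g_f(t)\|:\|f\|_\F\le1\}\le\frac C{W(t)}.
\]
A weight $w$ is admissible for $(\infty,X)$ if and only if $w=O(W)$.
\end{theorem}

The factor $K(s)e^{-t/M(s)}$ in \eqref{Theta} bounds $e^{tz}\widehat f(z)$ on $\partial\Omega_M$ at height $s$. The other factor comes from harmonic measure: $\widehat f$ is bounded near the real axis, and this improves the bound at height $s$ inside $\Omega_M$. The second factor can be omitted from the criterion when \eqref{dexp} holds, but not in general.

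These theorems remove the growth and regularity conditions from the upper bounds quoted above. They show that $W/M_K^{-1}$ may tend to zero and may also be unbounded; in particular \eqref{dexp} cannot be dropped from Theorem \ref{deb}. We also prove that Theorem \ref{bbt} with $\beta>0$ is sharp up to the value of $k$ for every $M$ and $p$, even for scalar functions. For finite $p$, the admissible weights for one fixed space do depend on that space (Example \ref{const}). We bound them from both sides, but we do not characterise them for spaces other than $c_0$.

Section \ref{prel} contains notation and two elementary lemmas. Sufficiency of \eqref{crit} is proved in Section \ref{suff}, and necessity in Section \ref{nec}. In Section \ref{expl} we evaluate the criterion in concrete cases. Section \ref{semi} shows that the same criterion governs cut-off semigroups.

\section{Preliminaries}\label{prel}

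We write $z=x+iy$. In Sections \ref{prel}--\ref{nec}, $C$ denotes a positive absolute constant which may change from line to line. The values of a weight on a bounded interval do not affect admissibility, so we often specify weights only for large $t$. Put
\[
\kappa_t(s)=K(s)e^{-t/M(s)}.
\]
Both $\kappa_t(s)$ and $\Theta_t(s)$ increase with $s$ and decrease with $t$. Moreover,
\begin{gather}
\Phi_\tau(R)\le\Phi_t(R)\le e^{3/2}\Phi_\tau(R),\qquad t\le\tau\le t+1,\label{shift}\\
\Theta_t(s)\le2\Phi_t(2s),\qquad s\ge1.\label{point}
\end{gather}
For $t>1$ define $\sigma=\sigma(t)$ by
\[
\sigma M(\sigma)=\log t,
\]
and define $t_0$ by $\sigma(t_0)=400$. For $t\ge t_0$ we have
\begin{equation}\label{sig}
\max(\sigma,M(\sigma))\le\log t,\qquad \Theta_t(s)\le\kappa_t(s)\le e\,\Theta_t(s)\quad(s\ge\sigma).
\end{equation}

\begin{lemma}\label{disc}
Let $w$ be a weight, $c>0$ and $a(t)=w(t)\Phi_t(cw(t))$. Then $a\in L^p(\R_+)$ if and only if $(a(n))_{n\ge1}\in\ell^p$.
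\end{lemma}

\begin{proof}
By \eqref{shift}, $e^{-3/2}a(n)\le a(t)\le e^{3/2}a(n+1)$ for $n\le t\le n+1$.
\end{proof}

For $f\in L^p(\R_+,X)$ and $R\ge1$, consider the Poisson integral
\[
H_R(t)=\int_0^\infty\frac{R\,\|f(\tau)\|}{1+R^2(t-\tau)^2}\,d\tau .
\]
The next lemma takes the place of the Carleson embedding used in \cite{BBT}.

\begin{lemma}\label{schur}
If $R(t)\ge1$ is constant on each interval $[n,n+1)$, then $t\mapsto H_{R(t)}(t)$ has $L^p$-norm at most $C\|f\|_p$, for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
The kernel $R(t)/(1+R(t)^2(t-\tau)^2)$ has integral at most $\pi$ with respect to $\tau$. Now fix $\tau$ and integrate with respect to $t$. The interval containing $\tau$ and its two neighbours contribute at most $3\pi$. Elsewhere $|t-\tau|\ge1$ and the kernel is at most $(t-\tau)^{-2}$. Schur's test applies.
\end{proof}

\section{The tauberian theorem with rates}\label{suff}

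\begin{theorem}\label{upper}
If a weight $w$ satisfies \eqref{crit}, then there is $B$, depending only on $M,K,w,p$, such that $\|wg_f\|_p\le B\|f\|_\F$ for every $X$ and every $f\in\F^p(X)$.
\end{theorem}

We deduce this from a pointwise estimate.

\begin{proposition}\label{pw}
Let $\|f\|_\F\le1$, $t\ge t_0$ and $R\ge1$, and assume that $\Theta_t(20R)\le1$. Then
\begin{equation}\label{pwest}
\|g_f(t)\|\le C\Big(\frac{H_R(t)}R+\Phi_t(4R)+\frac1{Rt^2}\Big).
\end{equation}
\end{proposition}

We use Newman's contour method \cite{Ne}, in the form developed in \cite{BD,BBT}. What allows $K$ to be arbitrary is a pair of applications of the maximum principle, one above the height $\sigma$ and one below it. Harmonic measure was used to improve bounds for $\widehat f$ in the polynomial case in \cite[Lemma 3.4]{BT}.

Fix $f$, $t$ and $R$ as in the proposition, and write $H=H_R(t)$. We may assume that $\widehat f$ is analytic near $\overline{\Omega_M}$, and bounded on this set by $K(|y|)$. Indeed, one can replace $f(\tau)$ by $e^{-\e\tau}f(\tau)$, which increases neither $\|f\|_\F$ nor $H$, and let $\e\to0$ in \eqref{pwest}. Define
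\[
F(z)=e^{tz}\widehat f(z),\qquad F_-(z)=\int_0^te^{(t-\tau)z}f(\tau)\,d\tau,\qquad F_+=F-F_- .
\]
Then $F_-$ is entire, $g_f(t)=F_+(0)$, and $F_+(z)=\int_t^\infty e^{(t-\tau)z}f(\tau)\,d\tau$ for $x>0$. Since $e^{-au}\le2a^{-2}(1+u^2)^{-1}$ for $0<a\le1$ and $u\ge0$,
\begin{equation}\label{pm}
\|F_\pm(z)\|\le\int_0^\infty e^{-|x||t-\tau|}\|f(\tau)\|\,d\tau\le\frac{2RH}{x^2},\qquad0<\pm x\le R.
\end{equation}

\begin{lemma}\label{high}
Suppose that $R\ge\sigma$, and let $\delta=1/M(2R)$. Then
\[
\|F(x\pm iR)\|\le C\big(\kappa_t(2R)+RH/x^2\big),\qquad-\delta\le x<0.
\]
\end{lemma}

\begin{proof}
Let $Q=\{|x|\le\delta,\ |y|\le2R\}$, $\lambda=2R/\delta$ and $m=\kappa_t(2R)+2RH/\delta^2$. By \eqref{pm}, $\|F_+\|\le m$ on the vertical sides of $Q$. Throughout $Q$ we have $\|F\|\le e^{2t\delta}\kappa_t(2R)$, and $|e^{(t-\tau)z}|\le e^{2t\delta}e^{-\delta(t-\tau)}$ for $0\le\tau\le t$. Hence $\|F_+\|\le me^{2t\delta}\le me^t$ in $Q$. As $2\cos1>1$, the subharmonic function
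\[
\log\|F_+(z)\|-\log m-4te^{-\lambda}\cos(x/\delta)\cosh(y/\delta)
\]
is non-positive on $\partial Q$, and therefore in $Q$. For $|y|=R$ the last term has modulus at most $4te^{-\lambda/2}\le4$, because $\lambda/2=RM(2R)\ge\log t$. Thus $\|F_+(x\pm iR)\|\le e^4m$. Now add the estimate \eqref{pm} for $F_-$.
\end{proof}

\begin{lemma}\label{low}
Suppose that $10\le S\le\sigma$ and $\Theta_t(S)\le1$, and let $\delta=1/M(S)$. Then, for $|y|\le S/20$,
\begin{align}
\|F(z)\|&\le et\exp\big(-\sqrt t\,|x|/(3\delta)\big),&&-\delta/2\le x\le0,\label{low1}\\
\|F(z)\|&\le C(\kappa_t(S)+t^{-3}),&&-\delta\le x\le-\delta/2.\label{low2}
\end{align}
\end{lemma}

\begin{proof}
The cases $y\ge0$ and $y\le0$ are symmetric, and we treat the first. Put
\[
\lambda=\frac S\delta,\qquad d=\delta+\frac1t,\qquad\xi=\frac{1/t-x}d,\qquad L=\max\Big(\log K(S),\frac{t\delta}2\Big).
\]
Then $20\le\lambda\le\log t$ and $\delta\ge1/\lambda\ge1/t$, so $\delta\le d\le2\delta$.

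Consider $u=\log\|\widehat f\|$ in the rectangle $Q=\{0\le\xi\le1,\ 0\le y\le S\}$. We have $u\le L$ throughout $Q$. On the side $y=0$ we have $u\le0$, since $K(0)=1$. On the side $\xi=0$ we have $u\le\log t$, by H\"older's inequality. The function
\[
\omega(z)=\frac2\pi\arctan\frac{\sin\pi\xi}{\sinh(\pi(S-y)/d)}
\]
is harmonic inside $Q$, lies between $0$ and $1$, and equals $1$ on the open top side. Since $\sin\pi\xi\le\pi\xi$, the bounded harmonic function
\[
v=L\xi-\frac L\pi e^{-\pi y/d}\sin\pi\xi+(1-\xi)\log t+L\omega
\]
majorises $u$ on $\partial Q$, apart from the two upper corners. So $u\le v$ in $Q$.

Let $0\le y\le S/20$. Then $\pi(S-2y)/d\ge\lambda\ge20$, and hence
\[
\omega\le2e^{-\pi(S-y)/d}\sin\pi\xi\le\frac1{2\pi}e^{-\pi y/d}\sin\pi\xi .
\]
Furthermore,
\[
\frac L{2\pi}e^{-\pi y/d}\ge\frac{te^{-\lambda/6}}{4\pi\lambda}\ge te^{-\lambda/2}=:\eta\ge\sqrt t .
\]
Since $tx\le1-t\delta\xi$, we obtain
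\begin{equation}\label{gain}
\log\|F(z)\|\le1+\xi\ell+(1-\xi)\log t-\eta\sin\pi\xi,\qquad\ell:=L-t\delta.
\end{equation}
Here $e^\ell=\max(\kappa_t(S),e^{-t\delta/2})$. The assumption $\Theta_t(S)\le1$ therefore gives $\ell\le te^{-\lambda}\le e^{-10}\eta$.

If $-\delta/2\le x\le0$, then $|x|/(2\delta)\le\xi\le3/4$ and $\sin\pi\xi\ge0.9\,\xi$. The right side of \eqref{gain} is at most $1+\log t-2\eta\xi/3$, which proves \eqref{low1}.

If $-\delta\le x\le-\delta/2$, then $\xi\ge1/2$ and $\sin\pi\xi\ge2(1-\xi)$. The right side of \eqref{gain} is at most $1+\max(\ell,\log t-2\sqrt t)$. As $t\delta\ge t/\log t$, this proves \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pw}]
If $\sigma/20<R<\sigma$, we replace $R$ by $R/20$. This preserves the hypotheses and increases the right side of \eqref{pwest} by a factor of at most $400$. So we may assume that $20R\le\sigma$ or $R\ge\sigma$.

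Let $\psi(z)=(1+z^2/R^2)^5$, and let $\gamma_\pm$ be the right and left halves of the positively oriented circle $|z|=R$. Let $\Gamma$ be a simple rectifiable path from $iR$ to $-iR$ which, apart from its endpoints, lies in $\overline{\Omega_M}\cap\{x<0,\ |y|\le R\}$. By Cauchy's theorem,
\[
2\pi i\,g_f(t)=\int_{\gamma_+}\psi F_+\frac{dz}z-\int_{\gamma_-}\psi F_-\frac{dz}z+\int_\Gamma\psi F\frac{dz}z .
\]
On the circle, $|\psi|\le32x^2/R^2$. By \eqref{pm}, the first two integrals are at most $CH/R$ in norm. On $\Gamma$ we have $|\psi|\le C$, and $|\psi|\le C(|x|/R)^5$ where $|y|=R$. It remains to choose $\Gamma$.

\emph{Case 1: $20R\le\sigma$.} We use Lemma \ref{low} with $S=20R$ and $\delta=1/M(S)$. Let $\Gamma$ be the polygonal line through $iR$, $iR-\delta/2$, $-iR-\delta/2$, $-iR$. By \eqref{low1}, the horizontal segments contribute at most
\[
CR^{-6}\int_0^\infty r^5\,te^{-\sqrt t\,r/(3\delta)}\,dr\le\frac C{Rt^2}.
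\]
Since $R$ and $1/\delta$ are at most $\log t$, the vertical segment contributes at most $C(\log t)^2te^{-\sqrt t/6}\le C/(Rt^2)$.

\emph{Case 2: $R\ge\sigma$.} We take $\Gamma$ symmetric about the real axis. It starts with the segment from $iR$ to $iR-1/M(2R)$. By Lemma \ref{high}, this contributes at most $C(\kappa_t(2R)+H/R)$. It then follows the curve
\[
x=-1/M(\max(2y,\sigma)),\qquad\sigma/20\le y\le R.
\]
On this curve $\|F\|\le\kappa_t(\max(2y,\sigma))$, and $x$ is monotone with total variation at most $1/2$. So the curve contributes at most $C$ times
\[
J:=\kappa_t(2R)+\int_\sigma^{2R}\kappa_t(s)\,\frac{ds}s .
\]
By \eqref{point} and \eqref{sig}, $J\le C\Phi_t(4R)$.

We still have to join the points $-\delta\pm i\sigma/20$, where now $\delta=1/M(\sigma)$. As $\sigma/\delta=\log t$, the integral of $1/|z|$ over $|y|\le\sigma/20$, on either of the lines $x=-\delta$ and $x=-\delta/2$, is at most $C\log\log t$. If $R\ge t$, we join the points by a vertical segment, which contributes at most
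\[
C\kappa_t(\sigma)\log\log t\le C\kappa_t(\sigma)\log(R/\sigma)\le CJ.
\]
If $R<t$, we use the polygonal line through the points $-\delta/2\pm i\sigma/20$. Lemma \ref{low} applies with $S=\sigma$, since $\Theta_t(\sigma)\le\Theta_t(20R)\le1$. It bounds the contribution by $C(\kappa_t(\sigma)+t^{-3})\le C(J+1/(Rt^2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\|f\|_\F\le1$ and $a(t)=w(t)\Phi_t(cw(t))$. By Lemma \ref{disc}, $(a(n))\in\ell^p$. Choose $c_1\in(0,c/40]$ such that $e^{3/2}c_1a(n)\le1/2$ for all $n\ge1$, and put
\[
R(t)=\max(1,c_1w(n+1))\quad(n\le t<n+1),\qquad b(t)=R(t)\Phi_t(40R(t)).
\]
If $R(t)>1$, then $b(t)\le e^{3/2}c_1a(n+1)$ by \eqref{shift}. If $R(t)=1$, then $b(t)\le4K(40)e^{-t/M(40)}$. Hence $b\in L^p$, and there is $t_1\ge t_0$ such that $b(t)\le1/2$ for $t\ge t_1$. For such $t$, \eqref{point} gives $\Theta_t(20R(t))\le1$, and Proposition \ref{pw} yields
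\[
c_1w(t)\|g_f(t)\|\le R(t)\|g_f(t)\|\le C\big(H_{R(t)}(t)+b(t)+t^{-2}\big).
\]
By Lemma \ref{schur}, the right side has $L^p(t_1,\infty)$-norm bounded independently of $f$. On $[0,t_1]$ we use $\|g_f(t)\|\le2+t$.
\end{proof}

\begin{remark}
It is enough to assume the bound on $\widehat f$ in $\Omega_M\cap\{x\le0\}$, as is done in \cite{St1,St2}. Indeed, apply the maximum principle to $(1+(z-iy_0)^2)\widehat f(z)$ in the half-disc $\{|z-iy_0|\le1,\ x\ge0\}$. This gives $\widehat f(z)=O(K(|y|+1))$ for $x\ge0$. Replacing $K(s)$ by $K(s+1)$ replaces $\Phi_t(R)$ by at most $\Phi_t(2R)$, so \eqref{crit} is preserved.
\end{remark}

\section{Optimality of the criterion}\label{nec}

\begin{theorem}\label{lower}
Let $w$ be a weight. If $wg_f\in L^p(\R_+,c_0)$ for every $f\in\F^p(c_0)\cap C_0(\R_+,c_0)$, then \eqref{crit} holds for some $c>0$.
\end{theorem}

Together with Theorem \ref{upper}, this proves Theorem \ref{main}. Following Debruyne and Seifert \cite{DS1,DS2}, we use the closed graph theorem to reduce the question to test functions, and we obtain these by restricting functions defined on the whole line. The test functions we need are concentrated at time $t$ and frequency $s$, and must reproduce both exponential factors in $\Theta_t(s)$.

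\begin{lemma}\label{block}
Let $s,t\ge1$. There is $\varphi\in C^1(\R)$ such that $\varphi(t)=1$,
\begin{equation}\label{loc}
|\varphi(\tau)|+s^{-1}|\varphi'(\tau)|\le C(1+s|\tau-t|)^{-2},\qquad\tau\in\R,
\end{equation}
and the Laplace transform of $f_{s,t}:=-\varphi'|_{\R_+}$ extends analytically to $\Omega_M$, with
\begin{equation}\label{blockest}
|\widehat{f_{s,t}}(z)|\le
\begin{cases}
C,&y\le s,\\[1mm]
C+C\dfrac sy\,\dfrac{K(s)}{\Theta_t(s)},&y>s.
\end{cases}
\end{equation}
The remainder of $f_{s,t}$ is $\varphi|_{\R_+}$.
\end{lemma}

\begin{proof}
Let $\delta=1/M(s)$ and $\lambda=s/\delta\ge2$. Define
\[
E(z)=\frac2{1+e^{(-iz-2s)/\delta}}+e^{(-iz-7s)/\delta},\qquad U(z)=\exp\Big(\frac{z^2}{s^2}-tE(z)\Big),
\]
and
\[
D_0=\{|x|\le1/2,\ y\le s\},\qquad D=D_0\cup\{|x|\le\delta\}.
\]
Note that $D$ contains $\Omega_M\cap\{x\le0\}$. In $D_0$ the two exponentials in $E$ have moduli at most $e^{-2}$ and $e^{-12}$, so $\Re E\ge1$. For $|x|\le\delta$ their arguments lie in $[-1,1]$, so $\Re E>0$. Thus $U$ is analytic near $D$, and
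\begin{equation}\label{U}
|U(z)|\le2e^{-y^2/s^2}\ \text{ in }D,\qquad|U(z)|\le2e^{-t}e^{-y^2/s^2}\ \text{ in }D_0.
\end{equation}

On the imaginary axis $U$ is positive. We have $E(iy)\le3e^{-2\lambda}\le e^{-\lambda}$ for $4s\le y\le5s$, and $E(iy)\ge1$ for $|y|\ge7s$. Hence
\begin{gather*}
m:=\int_\R U(iy)\,dy\ge e^{-25}s\exp(-te^{-\lambda}),\\
\int_\R|y|\,U(iy)\,dy\le7sm+s^2e^{-t}\le Csm .
\end{gather*}
So the function $v(\tau)=m^{-1}\int_\R U(iy)e^{iy\tau}\,dy$ satisfies $v(0)=1$, $|v|\le1$ and $|v'|\le Cs$.

To localise $v$ in time, we average $U$ over vertical translates. Put
\[
V(z)=\frac1m\int_0^2U(z-is\rho)\,(1-|\rho-1|)\,d\rho
\]
and
\[
\varphi(t+\tau)=\int_\R V(iy)e^{iy\tau}\,dy=v(\tau)\,e^{is\tau}\Big(\frac{\sin(s\tau/2)}{s\tau/2}\Big)^2.
\]
Then $\varphi(t)=1$ and \eqref{loc} holds. The sets $D$ and $D_0$ are invariant under downward translations, and $(y-s\rho)^2\ge y^2/2-4s^2$. So \eqref{U} gives
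\begin{equation}\label{V}
|V(z)|\le Cs^{-1}\exp(te^{-\lambda})\,e^{-y^2/(2s^2)},\qquad z\in D,
\end{equation}
with an additional factor $e^{-t}$ when $z\in D_0$.

Let $f=f_{s,t}$. As $f$ is integrable, $g_f(\tau)=\int_\tau^\infty f=\varphi(\tau)$. By \eqref{loc}, $\|\varphi'\|_1\le C$, so $|\widehat f|\le C$ for $x\ge0$. Fourier inversion gives
\[
\widehat f(z)=-2\pi zV(z)e^{-tz}+\int_{-\infty}^0e^{-z\tau}\varphi'(\tau)\,d\tau,\qquad z\in i\R.
\]
The right side is continuous in $\Omega_M\cap\{x\le0\}$ and analytic in its interior. By Morera's theorem it continues $\widehat f$ to $\Omega_M$. The integral is bounded by $C$ for $x\le0$, and we estimate the first term by \eqref{V}. For $y\le s$ it is at most $C\exp(te^{-\lambda}-t+t/2)\le C$. For $y>s$ we have $|x|\le\delta$, and it is at most
\[
C\frac ys\,e^{-y^2/(2s^2)}\exp(te^{-\lambda}+t\delta)\le C\frac sy\,\frac{K(s)}{\Theta_t(s)}.\qedhere
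\]
\end{proof}

Since all these remainders equal $1$ at time $t$, different frequencies can be added without cancellation.

\begin{proposition}\label{test}
Let $t\ge1$, $S>0$ and $0\le b\le\min(\Phi_t(S),1/S)$. There is a continuous function $f:\R_+\to\C$ such that
\[
g_f(t)=b,\qquad[f]_K\le C,\qquad|f(\tau)|\le CSb\,(1+|\tau-t|)^{-2}.
\]
\end{proposition}

\begin{proof}
If $S\le1$, then $b=0$ and we take $f=0$. Otherwise let $s_j=2^{-j}S$, for those $j\ge0$ with $s_j\ge1$. The intervals $[s_j/2,s_j]$ cover $[1,S]$, so $\Phi_t(S)\le\sum_j\Theta_t(s_j)$. We can therefore write $b=\sum_jb_j$ with $0\le b_j\le\Theta_t(s_j)$. Let $f=\sum_jb_jf_{s_j,t}$. Then $g_f(t)=b$, and the bound for $|f|$ follows from \eqref{loc}. By \eqref{blockest},
\[
|\widehat f(z)|\le Cb+C\sum_{s_j<y}\frac{s_j}yK(s_j)\le CK(|y|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The space $\F^p(c_0)\cap C_0(\R_+,c_0)$ is complete in the norm $\|f\|_\F+\|f\|_\infty$, and convergence in this norm implies pointwise convergence of remainders. By the closed graph theorem there is $B>0$ such that
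\begin{equation}\label{cg}
\|wg_f\|_p\le B(\|f\|_\F+\|f\|_\infty)
\end{equation}
on this space. Let $c>0$ and $N\ge1$. For $1\le n\le N$ put
\[
S_n=cw(n),\qquad b_n=\min(\Phi_{n+1}(S_n),1/S_n).
\]
For each $t\in[n,n+1]$, apply Proposition \ref{test} with $S=S_n$ and $b=b_n$. The remainders are continuous. By compactness, we can select finitely many of the resulting functions so that, at each point of $[n,n+1]$, one of their remainders has modulus at least $b_n/2$.

Use the functions selected for $n=1,\dots,N$ as the non-zero coordinates of $f:\R_+\to c_0$. Then $[f]_K\le C$ and $\|f\|_\infty\le C$. Moreover,
\[
\|f(\tau)\|\le C\sum_{n\le N}\frac{S_nb_n}{(1+|\tau-n|)^2},\qquad\|g_f(t)\|\ge\frac{b_n}2\quad(n\le t\le n+1).
\]
Let $\Lambda$ be the $\ell^p$-norm of $(w(n)b_n)_{n\le N}$. Then $\|f\|_p\le Cc\Lambda$ and $\|wg_f\|_p\ge\Lambda/2$. So \eqref{cg} gives $\Lambda\le C_1B(c\Lambda+1)$, with an absolute constant $C_1$.

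Take $c=1/(4C_1B)$. Then $\Lambda\le1/(3c)$. In particular $b_n<1/S_n$, so $b_n=\Phi_{n+1}(S_n)$ for each $n\le N$. Since $N$ is arbitrary, $(w(n)\Phi_{n+1}(cw(n)))_n\in\ell^p$. Now \eqref{crit} follows from \eqref{shift} and Lemma \ref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infty}]
The function $R\mapsto R\Phi_t(R)$ increases strictly from $0$ to $\infty$ on $[1,\infty)$, so $W$ is well defined. It is increasing and unbounded. For large $t$ put $R=W(t)/40\ge1$. By \eqref{point}, $\Theta_t(20R)\le2/W(t)\le1$. As $H_R(t)\le\pi\|f\|_\infty$, Proposition \ref{pw} gives the upper bound. The lower bound is Proposition \ref{test} with $S=W(t)$ and $b=1/W(t)$. The last assertion follows from these two bounds and the closed graph theorem.
\end{proof}

For finite $p$, scalar functions give a weaker but explicit restriction.

\begin{theorem}\label{scalar}
Let $1\le p\le\infty$ and $X\ne\{0\}$. Every weight which is admissible for $(p,X)$ is $O(M_K^{-1}(3t))$.
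\end{theorem}

\begin{proof}
We may assume that $X=\C$. By the closed graph theorem, $\|wg_f\|_p\le B\|f\|_\F$ on $\F^p(\C)$. Let $t$ be large and $s=M_K^{-1}(3t)$. Since $M(s)e^{-sM(s)}\le1/2$,
\[
\Theta_t(s)\ge K(s)\exp\Big(-\frac{3t}{2M(s)}\Big)=K(s)(sK(s))^{-1/2}\ge s^{-1/2}.
\]
By \eqref{blockest}, $[f_{s,t}]_K\le C\sqrt s$.

Let $q\ge1$ be an absolute constant, to be chosen below, and let $N$ be a power of $2$ with $s/(2q)<N\le s/q$. The Rudin--Shapiro polynomial $P(\zeta)=\sum_{k<N}\e_k\zeta^k$ has coefficients $\e_k=\pm1$ and satisfies $|P|\le\sqrt{2N}$ on the unit circle \cite{Ru}. By the maximum principle, $|P(e^{-z/N})|\le\sqrt{2eN}$ for $x\ge-1/2$. Extend $f_{s,t}$ by zero to the negative half-line, and put
\[
f(\tau)=\sum_{k<N}\e_kf_{s,t}(\tau-k/N).
\]
Then $\widehat f(z)=P(e^{-z/N})\widehat{f_{s,t}}(z)$, so $[f]_K\le Cs$. By \eqref{loc}, $\|f\|_1+\|f\|_\infty\le Cs$. Thus $\|f\|_\F\le Cs$.

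For $\tau\ge1$ we have $g_f(\tau)=\sum_k\e_k\varphi(\tau-k/N)$. So \eqref{loc} gives $|g_f(t+k/N)|\ge1-Cq^{-2}$ for $0\le k<N$, and we choose $q$ to make this at least $3/4$. As $|g_f'|\le Cs$, it follows that $|g_f|\ge1/2$ on a subset of $[t,t+1]$ of measure at least $1/C$. Hence $w(t)\le C\|wg_f\|_p\le CBs$.
\end{proof}

\section{Explicit weights}\label{expl}

From now on, constants may depend on $M$, $K$, $p$ and other fixed parameters. We first record what the criterion gives for weights of the usual kind. Put
\[
M_{K,p}(s)=M(s)\log\big(sK(s)M(s)^{1/p}\big).
\]

\begin{corollary}\label{usual}
The following weights are admissible for $(p,X)$, for every $X$.
\begin{enumerate}[\rm(a)]
\item $M_{K,p}^{-1}(kt)$, for $1\le p\le\infty$ and every $k\in(0,1)$.
\item $M_{K,\log}^{-1}(t)$, for $p=\infty$.
\item $M_K^{-1}(t)$, for $p=\infty$, provided that for some $a>0$ either $K(s)\le C(s/R)^aK(R)$ whenever $1\le s\le R$, or $M(s)/(\log s)^a$ is eventually increasing.
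\end{enumerate}
\end{corollary}

\begin{proof}
In each case let $R=w(t)$, with $t$ large. We verify \eqref{crit} with $c=1$. The trivial estimate $\Phi_t(R)\le\kappa_t(R)\log R$ gives (b) at once.

For (a), let $Q=RK(R)M(R)^{1/p}$, so that $kt=M(R)\log Q$. Then
\[
R\Phi_t(R)\le Q^{1-1/k}M(R)^{-1/p}\log Q=Q^{1-1/k}(\log Q)^{1+1/p}(kt)^{-1/p}.
\]
This is bounded if $p=\infty$. If $p<\infty$, then $kt\le Q^{p+1}$, so it is $O(t^{-1/p-\e})$ for some $\e>0$.

For (c) we have $\kappa_t(R)=1/R$, and it suffices to show that $\kappa_t(s)\le C(s/R)^a\kappa_t(R)$ for $1\le s\le R$. This is clear under the first assumption. Under the second, we use $t/M(R)\ge\log R$. For $s\le R$ larger than a fixed $s_1$,
\begin{equation}\label{slope}
\frac t{M(s)}-\frac t{M(R)}\ge\frac t{M(R)}\Big(\Big(\frac{\log R}{\log s}\Big)^a-1\Big)\ge\frac{at}{M(R)\log R}\log\frac Rs .
\end{equation}
This gives the claim for $s>s_1$, and for $s\le s_1$ it follows by monotonicity.
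\end{proof}

Parts (b) and (c) are the upper bounds of \cite{St2,De} for bounded $f$, without the growth condition of \cite{St2} or the regularity condition of \cite{De}. By (a), Theorem \ref{bbt} holds for every $k<1/\max(\alpha+1,\beta+1/p)$; the proof in \cite{BBT} requires $k<1/\max(\alpha+2,\beta+1)$. If $\beta>0$, then $M_K\asymp M_{\log}$, and Theorem \ref{scalar} shows that no admissible weight grows faster than $M_{\log}^{-1}(Ct)$.

Next we show that the criterion simplifies unless $K$ is very large.

\begin{proposition}\label{drop}
If \eqref{dexp} holds, then the conditions of Theorem \ref{main} are equivalent to the existence of $c>0$ such that
\[
t\mapsto w(t)\int_1^{\max(1,cw(t))}K(s)e^{-t/M(s)}\,\frac{ds}s\quad\text{belongs to }L^p(\R_+).
\]
\end{proposition}

\begin{proof}
Since $\Theta_t\le\kappa_t$, it suffices to prove that
\[
\int_1^R\kappa_t(s)\,\frac{ds}s\le C\Big(\Phi_t(4AR)+\frac1{Rt^2}\Big)
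\]
for $R\ge1$ and large $t$. Let $\sigma'=\sigma/(2A)$. By \eqref{dexp} and \eqref{sig}, $\kappa_t(\sigma')\le\exp(\sqrt t-t/\log t)$. So the part of the integral over $s\le\sigma'$ is at most $C/(Rt^2)$ if $R\le\sigma^2$. If $R>\sigma^2$, that part is at most $\kappa_t(\sigma)\log\sigma\le e\Phi_t(R)$. The part over $s>\sigma'$ occurs only if $4AR\ge2\sigma$. By monotonicity it is then at most $C\int_\sigma^{4AR}\kappa_t(s)\,ds/s\le C\Phi_t(4AR)$.
\end{proof}

\begin{example}\label{const}
Let $M\equiv2$ and $K\equiv1$. The condition in Proposition \ref{drop} is that $e^{-t/2}w(t)\log^+(cw(t))$ lies in $L^p$. Treating the sets where $w(t)\ge e^{t/4}$ and $w(t)<e^{t/4}$ separately, one sees that this is equivalent to
\[
te^{-t/2}w(t)\in L^p(\R_+).
\]
For finite $p$ there is thus no largest admissible weight. For $p=\infty$ we get $W(t)\asymp e^{t/2}/t$, whereas $M_K^{-1}(t)=e^{t/2}$.

Now let $p=2$ and let $X$ be a Hilbert space. Then $\widehat{g_f}(z)=(\widehat f(0)-\widehat f(z))/z$ belongs to the Hardy space $H^2$ of the half-plane $x>-1/2$. By the Paley--Wiener theorem, $e^{t/2}$ is admissible for $(2,X)$. So $c_0$ cannot be replaced by $\C$ in Theorem \ref{main}.
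\end{example}

\begin{example}
Let $M(s)=(\log s)^\alpha$ and $K(s)\asymp(\log s)^\beta$ for large $s$, where $\alpha>0$ and $\beta\ge0$. Consider $w(t)=t^{-a}\exp(t^{1/(1+\alpha)})$. For $R=cw(t)$, Taylor expansion gives
\[
t/M(R)=t^{1/(1+\alpha)}+\alpha a\log t+O(1).
\]
By \eqref{slope}, \eqref{point} and \eqref{sig}, $\Phi_t(R)\asymp\kappa_t(R)$. Hence
\[
w(t)\Phi_t(cw(t))\asymp t^{\beta/(1+\alpha)-a(1+\alpha)}.
\]
So $w$ is admissible for all $X$ exactly when
\[
a(1+\alpha)>\frac\beta{1+\alpha}+\frac1p,
\]
with equality also allowed if $p=\infty$. For finite $p$, the results of \cite{BBT} give the weight $\exp(\gamma t^{1/(1+\alpha)})$ for small $\gamma$, and rule it out for large $\gamma$.
\end{example}

\begin{example}
The second exponential factor in \eqref{Theta} cannot be omitted in general. Let $p=\infty$ and $M\equiv2$, and choose $s_j\ge2$ with $s_{j+1}>js_j$. Let $K(s)=(1+s)K_1(s)$, where $K_1$ is continuous and increasing, $K_1(0)=1$, and
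\[
K_1(s)=\exp\exp(3js_j),\qquad s_j\le s\le js_j.
\]
Put $t_j=M_K(s_j)$, so that $t_j\ge\exp(3js_j)$ and $\kappa_{t_j}(s_j)=1/s_j$. Then
\[
\Theta_{t_j}(js_j)\le j\exp(-t_je^{-2js_j})\le j\exp(-e^{js_j}).
\]
Hence $js_j\Phi_{t_j}(js_j)\le1$, that is,
\[
W(t_j)\ge js_j=jM_K^{-1}(t_j).
\]
The weight $M_K^{-1}$ is admissible by Corollary \ref{usual}(c), but it is not the best one. The admissible weight $W$ violates the condition of Proposition \ref{drop}, because $W(t_j)\kappa_{t_j}(s_j)\ge j$.
\end{example}

\section{$L^p$-rates for cut-off semigroups}\label{semi}

Local energy decay is modelled by families $T_1T(t)T_2$, where $(T(t))_{t\ge0}$ is a $C_0$-semigroup and $T_1,T_2$ are bounded operators. The next result is the sharp form of the weighted estimate in \cite[Theorem 6.1]{BBT}.

\begin{theorem}
Let $1\le p\le\infty$ and $\mu>0$. A weight $w$ satisfies \eqref{crit} for some $c>0$ if and only if the following holds. Whenever $G$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ of growth bound less than $\mu$ on a Banach space $X$, the operators $T_1,T_2$ are bounded on $X$, and $u\in X$ satisfies $T_1T(\cdot)T_2u\in\F^p(X)$, one has
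\[
w\,T_1T(\cdot)(\mu-G)^{-1}T_2u\in L^p(\R_+,X).
\]
\end{theorem}

\begin{proof}
Assume \eqref{crit}, and let $f=T_1T(\cdot)T_2u$. Integration by parts gives
\begin{align*}
T_1T(t)(\mu-G)^{-1}T_2u&=\int_0^\infty e^{-\mu\tau}f(t+\tau)\,d\tau\\
&=g_f(t)-\mu\int_0^\infty e^{-\mu\tau}g_f(t+\tau)\,d\tau .
\end{align*}
Since $w$ is increasing, Minkowski's inequality bounds the weighted $L^p$-norm of this function by $2\|wg_f\|_p$. This is finite by Theorem \ref{upper}.

Suppose that \eqref{crit} fails for every $c$. By Theorem \ref{lower}, there is $f\in\F^p(c_0)\cap C_0(\R_+,c_0)$ with $wg_f\notin L^p$. We have $g_f\in L^p$ by Theorem \ref{upper} with the weight $1$, and $g_f\in C_0$ by Theorem \ref{infty}. Also $\widehat{g_f}(z)=(\widehat f(0)-\widehat f(z))/z$. Therefore $u:=f+\mu g_f$ lies in $\F^p(c_0)\cap C_0(\R_+,c_0)$.

Take the left shift semigroup on $X=C_0(\R_+,c_0)$, with $T_2=I$ and $(T_1h)(\tau)=e^{-\tau}h(0)$. Then $T_1T(\cdot)u\in\F^p(X)$. As $u=\mu g_f-g_f'$, we have $(\mu-G)^{-1}u=g_f$. Thus $\|T_1T(t)(\mu-G)^{-1}u\|=\|g_f(t)\|$, and the conclusion fails.
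\end{proof}

\begin{thebibliography}{99}

\bibitem{BBT} C.J.K. Batty, A. Borichev and Y. Tomilov, \emph{$L^p$-tauberian theorems and $L^p$-rates for energy decay}, J. Funct. Anal. \textbf{270} (2016), 1153--1201.

\bibitem{BD} C.J.K. Batty and T. Duyckaerts, \emph{Non-uniform stability for bounded semi-groups on Banach spaces}, J. Evol. Equ. \textbf{8} (2008), 765--780.

\bibitem{BT} A. Borichev and Y. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. \textbf{347} (2010), 455--478.

\bibitem{CST} R. Chill, D. Seifert and Y. Tomilov, \emph{Semi-uniform stability of operator semigroups and energy decay of damped waves}, Philos. Trans. Roy. Soc. A \textbf{378} (2020), 20190614.

\bibitem{De} G. Debruyne, \emph{A general quantified Ingham--Karamata Tauberian theorem}, arXiv:2411.03809.

\bibitem{DS1} G. Debruyne and D. Seifert, \emph{An abstract approach to optimal decay of functions and operator semigroups}, Israel J. Math. \textbf{233} (2019), 439--451.

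\bibitem{DS2} G. Debruyne and D. Seifert, \emph{Optimality of the quantified Ingham--Karamata theorem for operator semigroups with general resolvent growth}, Arch. Math. \textbf{113} (2019), 617--627.

\bibitem{In} A.E. Ingham, \emph{On Wiener's method in Tauberian theorems}, Proc. London Math. Soc. (2) \textbf{38} (1935), 458--480.

\bibitem{Ka} J. Karamata, \emph{Weiterf\"uhrung der N. Wienerschen Methode}, Math. Z. \textbf{38} (1934), 701--708.

\bibitem{Ko} J. Korevaar, \emph{Tauberian theory: a century of developments}, Springer, Berlin, 2004.

\bibitem{Ne} D.J. Newman, \emph{Simple analytic proof of the prime number theorem}, Amer. Math. Monthly \textbf{87} (1980), 693--696.

\bibitem{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{St1} R. Stahn, \emph{A quantified Tauberian theorem and local decay of $C_0$-semigroups}, arXiv:1705.03641.

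\bibitem{St2} R. Stahn, \emph{Local decay of $C_0$-semigroups with a possible singularity of logarithmic type at zero}, arXiv:1710.10593.

\end{thebibliography}

\end{document}
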